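\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand\Z{{\mathbb Z}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\w{\omega}
\def\ep{\varepsilon}

\begin{document}

\title[Order and class of the Macdonald groups]{A short determination of the order and class of the Macdonald groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20D15, 20D20, 20F05}

\keywords{Macdonald group, nilpotent group, Sylow subgroup, $p$-adic lattice, deficiency zero}

\begin{abstract} Let $G(\a,\b)=\langle A,B\,|\, A^{[A,B]}=A^\a,\, B^{[B,A]}=B^\b\rangle$, with $\a,\b\in\Z\setminus\{1\}$.
Szechtman completed Macdonald's proof that this group is nilpotent, and computed the order and class of its Sylow subgroups
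through an analysis of 19 cases. We give a short, self-contained proof of these results. A single construction, valid for all
primes and parameters, identifies the underlying set of a noncyclic Sylow $p$-subgroup with the quotient of $\Z_p^3$ by a lattice,
and this lattice is then found by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The order of a finite group is seldom visible from a presentation with equally many generators and relations.
Such groups are said to be of deficiency zero, and the families of Mennicke \cite{Me}, Macdonald \cite{M} and Wamsley \cite{W}
all illustrate the difficulty. Our subject is Macdonald's group
$$
G=G(\a,\b)=\langle A,B\,|\, A^{[A,B]}=A^{\a},\, B^{[B,A]}=B^{\b}\rangle,\qquad \a,\b\in\Z\setminus\{1\}.
$$

Macdonald \cite{M} proved that $G$ is finite, identified the primes dividing its order, and established its nilpotence when
$\a-1$ and $\b-1$ are prime to 6. His treatment of the other parameters has a gap, pointed out by Montoya Ocampo and Szechtman \cite{MS},
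who also found the order and class when $\a=\b$. Szechtman \cite{S} then proved nilpotence in general, and obtained the order and class
of every Sylow subgroup, along with the orders of its natural generators. Applications to the Wamsley groups appear in \cite{PS}.
The argument in \cite{S} distinguishes 19 cases. Upper bounds are obtained by accumulating relations, and they are shown to be sharp by
towers of cyclic extensions adapted to the case at hand. Negative parameters require a further reduction.

We prove the same results by a much shorter route, without assuming anything from these papers.

\begin{thmA} The group $G$ is finite and nilpotent.
\end{thmA}

Fix a prime $p$, with valuation $v$. Let $G_p$ be the Sylow $p$-subgroup of $G$, of order $p^e$ and class~$f$, and let $a,b,c$ be the
components in $G_p$ of $A$, $B$ and $C=[A,B]$. Put
$$
r=\a-1,\quad s=\b-1,\quad d=\a-\b,\qquad m=v(r),\quad n=v(s),\quad \ell=v(d)\leq\infty,\quad \ep=v(2).
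$$
The presentation has the symmetry $A\leftrightarrow B$, $C\leftrightarrow C^{-1}$, $\a\leftrightarrow\b$, so it is enough to describe $G_p$
when $m\geq n$. Then either $\ell=n$ or $m=n<\ell$.

\begin{thmB} Let $m\geq n$. If $n=0$, then $G_p=\langle a\rangle$ has order $p^m$. If $n>0$, the invariants of $G_p$ are
given by the first line of the following table whose condition holds.
{\small
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|l|c|c|c|c|c}
 & \text{condition} & e & v(o(a)) & v(o(b)) & v(o(c)) & f\\ \hline
1 & p=2,\ m=n=1 & 4&2&2&2&3\\
2 & p=2,\ m=2,\ n=1 & 7&4&2&2&4\\
3 & p=3,\ \a,\b\equiv 7\bmod 9,\ \ell=2 & 8&3&3&2&5\\
4 & p=3,\ \a,\b\equiv 7\bmod 9,\ \ell>2 & 10&4&4&3&7\\
5 & \ell=n & m+4n & m+n & 2n & n+\ep & 3\\
6 & 2\ell<3m-\ep & 2m+3\ell & m+\ell & m+\ell & 2\ell-m+\ep & 5\\
7 & \ell<2m-2\ep & 5m+\ell-\ep+\sigma & m+\ell+\ep+\sigma & m+\ell+\ep+\sigma & 2m+\sigma & 5,6\\
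8 & \ell\geq 2m-2\ep & 7m-3\ep & 3m-\ep & 3m-\ep & 2m-\tau & 5
\end{array}
$$}
In line 7, $\sigma=\min\{v(2d^2/r^3-1),\,2m-2\ep-\ell\}$, and $f=6$ exactly when $\sigma>0$. In line 8, $\tau=1$ if $p=2$ and $\ell=2m-2$,
and $\tau=0$ otherwise. In line 1, $G_2$ is the generalized quaternion group $Q_{16}$.
\end{thmB}

Thus $G$ has class at most 7, with equality precisely when $\a,\b\equiv 7\bmod 9$ and $27\mid d$. The number $\sigma$ vanishes unless
$2\ell=3m-\ep$. This boundary is the subject of Theorems A and B of \cite{S}, and here it arises from a cancellation in a $3\times 3$ determinant.
The table agrees with \cite{S}, except that the generator of order 16 in line 2 is recorded there as having order 8. This is a misprint, as it has
order 16 in the group constructed there.

Theorem A is proved in Section \ref{nil} by considering the largest prime dividing the order of a minimal counterexample. For Theorem B we write the
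elements of $G_p$ as $b^{-y}c^za^x$, with $(x,y,z)\in\Z_p^3$. Left multiplication by $a^{-1}$ and right multiplication by $b$ lift to
explicit maps of $\Z_p^3$, and these lifts fail to commute by certain vectors $D_z$. Theorem \ref{key} says that two triples represent the same
element if and only if they are congruent modulo the smallest lattice that contains all $D_z$ and is invariant under four linear maps.
Upper and lower bounds are therefore obtained together, and no group has to be constructed in the individual cases.

Several ingredients are borrowed. The power formula (\ref{pow}) and the idea of conjugating $[A,B^\b]$ by $C$ are Macdonald's \cite{M}.
The variant with $C^2$ is from \cite{MS}, and the factorization of $G$ into three cyclic subgroups is in \cite{M} and \cite[Lemma 6.1]{MS}.
The vectors $D_1$ and $D_2$ express the basic relations of \cite{M,MS,S}, and our four linear maps correspond to taking commutators of
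relations with $a,b,c$, as is done in those papers. Proving a normal form by an action on formal words goes back to van der Waerden~\cite{vdW},
and we use the version with commuting left and right operators that is familiar from Hecke algebras \cite[Chap.~IV, \S 2, Exercise 23]{B}.

Our conventions are $[g,h]=g^{-1}h^{-1}gh$ and $g^h=h^{-1}gh$, and $o(g)$ is the order of $g$. Maps are composed from right to left.
Elements of finite $p$-groups are raised to exponents in the ring $\Z_p$ of $p$-adic integers. From Section \ref{gen} on,
divisibility, congruences and ideals refer to $\Z_p$, and $t\sim t'$ means $(t)=(t')$.

\section{Nilpotence of the Macdonald group}\label{nil}

Let $H=\langle A,C\rangle$ and $K=\langle B,C\rangle$. We have $A^B=AC$ and $B^A=BC^{-1}$, and induction gives
\begin{equation}\label{pow}
(A^i)^B=C^iA^{\a+\cdots+\a^i},\qquad (B^{-i})^A=B^{-(\b+\cdots+\b^i)}C^i,\qquad i\geq 0.
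\end{equation}

\begin{prop}\label{fin} The group $G$ is finite, and $G=KH=\langle B\rangle\langle C\rangle\langle A\rangle$.
\end{prop}

\begin{proof} Since $B^A\in K$, every $[A,B^j]$ lies in $K$. Hence $[A^{\a^t},B]=[A,B^{\b^t}]^{C^t}\in K$ for $t\geq 0$.
We claim that $A^\theta\in K$ for some $\theta\neq 0$. If $|\a|\geq 2$, take $i=\a^2$. By (\ref{pow}), $[A^i,B]=C^iA^\theta$,
where $\theta=\a+\cdots+\a^i-i\a^i\neq 0$. If $\a=-1$, use $[A^{-1},B]=C^{-1}A^{-2}$. If $\a=0$, then $A=1$.

The normal closure of $B$ in $K$ is the ascending union of the cyclic groups $\langle B^{C^i}\rangle$, so it is abelian, and it contains $K'$.
Thus $A^{r\theta}=[A^\theta,C]$ commutes with $B$. It is therefore central, and $A^{r^2\theta}=[A^{r\theta},C]=1$.
So $A$ has finite order. The same holds for $B$ by symmetry, and for $C$ by (\ref{pow}) with $i=o(A)$. It follows that
$H=\langle C\rangle\langle A\rangle$ and $K=\langle B\rangle\langle C\rangle$ are finite. Finally,
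$A^{-1}B^j=(B^A)^jA^{-1}\in KH$, so left multiplication by $A^{-1}$ and by $B$ permutes the finite set $KH=\langle B\rangle H$. This set is thus all of $G$.
\end{proof}

We use two standard facts about the Frattini subgroup of a finite group $E$: if $E/\Phi(E)$ is nilpotent then so is $E$, and
$N'\leq\Phi(N)\leq\Phi(E)$ for every normal $p$-subgroup $N$ of $E$ (see \cite[Chap.~III, \S 3]{H}).

\begin{proof}[Proof of Theorem A] Suppose $G$ is not nilpotent, and let $E$ be a non-nilpotent quotient of least order. Then $Z(E)=\Phi(E)=1$.
We keep the letters $A,B,C,H,K$ for the images in $E$. In this proof $p$ is the largest prime dividing $|E|$, and $g=g_pg_{p'}$ is the
decomposition of an element into its $p$-part and $p'$-part.

By the choice of $p$, the group $\langle A_{p'}\rangle$ has no automorphism of order $p$, so $C_p$ centralizes $A_{p'}$.
Hence $H_p=\langle A_p,C_p\rangle$ is a normal Sylow $p$-subgroup of $H$. In the same way, $C_p$ centralizes $B_{p'}$ and
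$K_p=\langle B_p,C_p\rangle$ is a normal Sylow $p$-subgroup of $K$. Since
\begin{equation}\label{parts}
(A_p)^B=(AC)_p\in H_p,\qquad (B_p)^A=(BC^{-1})_p\in K_p,
\end{equation}
the subgroup $N=\langle A_p,K_p\rangle=\langle H_p,B_p\rangle$ is normal in $E$. It is a $p$-group, by the usual argument for products:
if $Q\geq K_p$ is a Sylow $p$-subgroup of $E$, then $H_p\leq Q^{kh}$ for some $k\in K$ and $h\in H$, and $Q^k$ contains both $K_p$ and $H_p$.
As $\Phi(E)=1$, the group $N$ is abelian. So $C_p$ commutes with $A_p,A_{p'},B_p,B_{p'}$, and $C_p\in Z(E)=1$.

Now (\ref{parts}) shows that $H_p=\langle A_p\rangle$ is normal in $E$. Its automorphism group is abelian, so the commutator $C$ centralizes it.
Thus $A_p$ commutes with $A_{p'}C$, which lies in the $p'$-group $\langle A_{p'}\rangle\langle C\rangle$. Therefore
$(A_p)^B=(AC)_p=A_p$, and $A_p\in Z(E)=1$. By symmetry $B_p=1$. Then $p$ does not divide $|H||K|$, contrary to $E=KH$.
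\end{proof}

Thus $G_p$ is the largest quotient of $G$ that is a $p$-group, and its abelianization is $\Z/p^m\Z\times\Z/p^n\Z$. If $n=0$, then
$b\in G_p'\leq\Phi(G_p)$, so $G_p=\langle a\rangle$ has order $p^m$. From now on $m,n>0$.

\section{Coordinates on a Sylow subgroup}\label{gen}

For $\rho\in 1+p\Z_p$ and $t\in\Z_p$, define
$$
[t]_\rho=\sum_{k\geq 1}\binom tk(\rho-1)^{k-1},\qquad F_\rho(t)=[t]_\rho-t.
$$
The function $[t]_\rho$ is the continuous extension of $1+\rho+\cdots+\rho^{t-1}$, and so
$$
\rho^t-1=(\rho-1)[t]_\rho,\qquad [t+t']_\rho=[t]_\rho+\rho^t[t']_\rho,\qquad [tt']_\rho=[t]_\rho[t']_{\rho^t}.
$$
Note that $r/2,s/2\in\Z_p$. Put $r'=(\a^2-1)/2=r(1+r/2)$ and $s'=(\b^2-1)/2=s(1+s/2)$.

\begin{lemma}\label{est} The following statements hold, as do their analogues for $\b$.

(a) $F_\rho(t)\in(\rho-1)\binom t2(1+2\Z_p)$.

(b) $[t]_\a\in(t)$ and $\a[t]_\a-t\in(rt/2)$. If $p^m>2$, then $r'\sim r$ and $\a^t-1\sim rt$.

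(c) If $t\in(2)$, then $\a[t]_\a-t\equiv rt/2\bmod rt$, and $\a^t-1\in r't(1+r\Z_p)$.
\end{lemma}

\begin{proof} For $k\geq 3$ we have $\binom tk=\frac{t(t-1)}{k(k-1)}\binom{t-2}{k-2}$ and $v(k(k-1))\leq k-2$. This gives (a).
Part (b) and the first half of (c) follow, since $\a[t]_\a-t=rt+\a F_\a(t)$, and since $p\mid r/2$ when $p^m>2$. For the last assertion,
apply (a) to $\a^t-1=2r'[t/2]_{\a^2}$.
\end{proof}

Let $X=\Z_p^3$, with standard basis $e_1,e_2,e_3$. By Proposition \ref{fin}, the map
$$
\phi:X\to G_p,\qquad \phi(x,y,z)=b^{-y}c^za^x,
$$
is surjective. By (\ref{pow}) and continuity,
\begin{equation}\label{com}
(a^x)^b\,a^{-x}=\phi(\a[x]_\a-x,\,0,\,x),\qquad b^y\,(b^{-y})^a=\phi(0,\,\b[y]_\b-y,\,y).
\end{equation}
Together with $a^{-1}c^z=c^za^{-\a^z}$ and $c^zb=b^{\b^z}c^z$, this shows that $\phi(Lw)=a^{-1}\phi(w)$ and $\phi(Rw)=\phi(w)b$ for all $w\in X$, where
$$
L(x,y,z)=(x-\a^z,\ \b[y]_\b,\ z+y),\qquad R(x,y,z)=(\a[x]_\a,\ y-\b^z,\ z+x).
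$$
Set
$$
\xi_z=F_\a(1-\a^z),\qquad \eta_z=F_\b(1-\b^z),\qquad \zeta_z=\a^z-\b^z,\qquad D_z=(\xi_z,-\eta_z,-\zeta_z).
$$
Since $\xi_z=\a[-\a^z]_\a+\a^z$, and similarly for $\eta_z$, direct substitution yields
\begin{equation}\label{def}
RL(x,y,z)-LR(x,y,z)=(\a^x\xi_z,\ -\b^y\eta_z,\ -\zeta_z).
\end{equation}
We abbreviate $D_1$ to $D=(\xi,-\eta,-d)$. Lemma \ref{est}(a) gives
\begin{equation}\label{size}
\xi_z\in(r^2/2),\quad \eta_z\in(s^2/2);\qquad \xi\sim r^2/2\ \text{ and }\ \eta\sim s^2/2\ \text{ if } p=2.
\end{equation}

\section{The lattice of periods}\label{lat}

By a \emph{lattice} we mean a submodule of finite index in $X$ that is contained in $2X$ (the last condition is empty for odd $p$).
A lattice is \emph{stable} if it is invariant under the linear maps
\begin{align*}
U(x,y,z)&=(rx,0,0), & S(x,y,z)&=(-r'z,\ sy/2,\ y),\\
V(x,y,z)&=(0,sy,0), & T(x,y,z)&=(rx/2,\ -s'z,\ x).
\end{align*}
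A lattice invariant under $U$ and $V$ is unchanged when we multiply first coordinates by an element of the group $1+r\Z_p$, or second
coordinates by an element of $1+s\Z_p$. We call this \emph{rescaling}.

\begin{lemma}\label{lin} Let $M$ be a lattice invariant under $U$ and $V$, and let $\l\in M$ and $w\in X$. Then
$$
L(w+\l)-Lw\in M\iff S\l\in M,\qquad R(w+\l)-Rw\in M\iff T\l\in M.
$$
\end{lemma}

\begin{proof} If $w=(x,y,z)$ and $\l=(i,j,k)$, then
$$
L(w+\l)-Lw-\l=\big(-\a^z(\a^k-1),\ \b^{y+1}[j]_\b-j,\ j\big).
$$
By Lemma \ref{est}, this vector is obtained from $S\l$ by rescaling the first coordinate and adding a multiple of $sje_2=V\l$.
The proof for $R$ is the same.
\end{proof}

Call $\l\in X$ a \emph{period} if $\phi(w+\l)=\phi(w)$ for all $w\in X$. The periods form a subgroup $\Lambda$ containing $p^eX$, hence a
submodule of finite index. The Heisenberg group of order $p^3$ is a quotient of $G_p$ in the obvious way, so $\Lambda\subseteq pX$, and $\Lambda$ is a lattice.
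The vector $\l=(i,j,k)$ is a period exactly when $b^{-j}c^{k+z}a^i=c^z$ for all $z$. Hence
\begin{equation}\label{per}
\l\in\Lambda\iff \phi(\l)=1\text{ and }a^{ri}=1\iff \phi(\l)=1\text{ and }b^{sj}=1.
\end{equation}

\begin{lemma}\label{stab} The lattice $\Lambda$ is stable.
\end{lemma}

\begin{proof} Let $\l=(i,j,k)\in\Lambda$. By (\ref{per}), $U\l,V\l\in\Lambda$. The image under $\phi$ of $L\l-L0=L\l+e_1$ is
$a^{-1}\phi(\l)a=1$, and the second coordinate of this vector is a multiple of $j$. It is thus a period by (\ref{per}), and
$S\l\in\Lambda$ by Lemma \ref{lin}. Using $R\l-R0=R\l+e_2$ instead, we get $T\l\in\Lambda$.
\end{proof}

\begin{lemma}\label{Dper} Every $D_z$ is a period.
\end{lemma}

\begin{proof} We have $\phi RL=\phi LR$. Evaluating at $(0,0,z)$ and using (\ref{def}), we find that
$b^{\eta_z}c^{t-\zeta_z}a^{\xi_z}=c^t$ for some $t$. So it suffices to show that $c$ commutes with $a^{\xi_z}$, that is, $a^{r\xi_z}=1$.
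Our relation has the form $b^{\eta_z}=a^{u\xi_z}c^{\zeta_z}$ with $u$ a unit, and taking commutators with $c$ gives
$$
\langle b^{s\eta_z}\rangle=\langle a^{r\xi_z}\rangle.
$$
We must show that this group is trivial. If $p=2$, then (\ref{size}) allows us to assume that $z=1$. By symmetry we may also assume that
$\eta_z\mid\xi_z$, which for $p=2$ means $m\geq n$.

Let $h$ be the order of the cyclic group $\langle a,c\rangle/\langle a\rangle$, and write $\equiv$ for equality in this group.
We have $b^{\eta_z}\equiv c^{\zeta_z}$ and $b^{s\eta_z}\equiv 1$. Also $b^{\eta_z}(b^{-\eta_z})^a\equiv 1$, so by (\ref{com}) and
Lemma \ref{est}(b), $c^{\eta_z}$ is congruent to a power of $b^{s\eta_z/2}\equiv c^{s\zeta_z/2}$. Therefore
$$
h\mid s\zeta_z,\qquad \eta_z\in(h,\ s\zeta_z/2).
$$
It follows that $h\mid\xi_z$. Indeed, if $p$ is odd, then $h\mid\eta_z$. If $p=2$ and $m>n$, then $h$ divides $sd\sim s^2$, which divides $\xi$.
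If $p=2$ and $m=n$, then $2s\mid d$, so $\eta\in(h,2\eta)$ and again $h\mid\eta$.

Thus $c^{\xi_z}\in\langle a\rangle$, whence $a^{\a^{\xi_z}-1}=1$. When $p^m>2$ this says that $a^{r\xi_z}=1$. When $p^m=2$ we have
$h\mid 2\mid d$, so $b^\eta\in\langle a\rangle$ is central and $b^{s\eta}=1$.
\end{proof}

\begin{theorem}\label{key} The lattice $\Lambda$ is the smallest stable lattice containing all $D_z$, and $\phi$ induces a bijection
$X/\Lambda\to G_p$. In particular, $p^e=|X:\Lambda|$, and the orders of $a,b,c$ are those of $e_1,e_2,e_3$ in $X/\Lambda$.
\end{theorem}

\begin{proof} Let $M$ be any stable lattice containing all $D_z$. We show that
\begin{equation}\label{goal}
\phi(w)=\phi(w')\ \Longrightarrow\ w-w'\in M.
\end{equation}
This gives $\Lambda\subseteq M$. By Lemmas \ref{stab} and \ref{Dper} we may take $M=\Lambda$, and the bijection follows as well.

In addition to $L$ and $R$, consider the maps
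\begin{align*}
L_1(x,y,z)&=(x,y+1,z), & L_2(x,y,z)&=(x,\b y,z+1),\\
R_1(x,y,z)&=(x+1,y,z), & R_2(x,y,z)&=(\a x,y,z+1).
\end{align*}
By rescaling and Lemma \ref{lin}, all six induce maps of the finite set $Y=X/M$. Each of $L,L_1,L_2$ commutes on $Y$ with each of $R,R_1,R_2$.
For the pair $L,R$ this follows from (\ref{def}) by rescaling $D_z$, and the other eight pairs visibly commute on $X$ itself.

Let $\Gamma$ be the monoid of maps of $Y$ generated by $L,L_1,L_2$. The points $R_1^iR_2^kR^j0=(i,-j,k)$, with integers $i,j,k\geq 0$, exhaust $Y$.
Hence \emph{two elements of $\Gamma$ that agree at $0$ are equal}. Since $L^i0=-ie_1$, $L_1^i0=ie_2$ and $L_2^i0=ie_3$, the generators have finite order,
and $\Gamma$ is a group. Put $\bar a=L^{-1}$, $\bar b=L_1^{-1}$ and $\bar c=L_2$. Then
\begin{equation}\label{reg}
\bar b^{-y}\bar c^{\,z}\bar a^x\,0=(x,y,z)+M.
\end{equation}
So $\Gamma$ acts regularly on $Y$, and is a $p$-group. Moreover,
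$$
LL_2=L_2L^\a,\qquad L_1^\b L_2=L_2L_1=LL_1L^{-1},
$$
because the first two maps send $0$ to $(-\a,0,1)$ and the last three send it to $(0,\b,1)$. These identities say that
$\bar a^{\bar c}=\bar a^\a$, $\bar c\bar b\bar c^{-1}=\bar b^\b$ and $[\bar a,\bar b]=\bar c$. There is thus a homomorphism $G_p\to\Gamma$ sending
$a,b,c$ to $\bar a,\bar b,\bar c$, and (\ref{goal}) follows from (\ref{reg}).
\end{proof}

We assume $m\geq n$ for the rest of the paper. Among the elements of $\Lambda$ are $r\xi e_1$, $s\eta e_2$ and
\begin{equation}\label{three}
D=(\xi,-\eta,-d),\qquad SD=(r'd,\ -s\eta/2,\ -\eta),\qquad TD=(r\xi/2,\ s'd,\ \xi).
\end{equation}
The next result tells us when enough periods have been found.

\begin{cor}\label{crit} A stable lattice $M\subseteq\Lambda$ that contains $D$, $r^3e_1$, $(s^3/2)e_2$ and $sde_3$ is equal to $\Lambda$.
\end{cor}

\begin{proof} Since $F_\a(t+t')=F_\a(t)+F_\a(t')+r[t]_\a[t']_\a$, the map $F_\a:(r)\to\Z_p/(r^3)$ is additive, and hence $\Z_p$-linear.
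As $1-\a^z=-r[z]_\a$, we get $\xi_z\equiv[z]_\a\xi\bmod r^3$. Likewise $\eta_z\equiv[z]_\b\eta\bmod s^3$. Now $[z]_\a\equiv[z]_\b\bmod d$,
while $d\eta\in(s^3/2)$ and $\zeta_z=r[z]_\a-s[z]_\b$. Thus $D_z-[z]_\a D$ lies in the span of $r^3e_1$, $(s^3/2)e_2$ and $sde_3$, and
Theorem \ref{key} applies.
\end{proof}

\section{General facts about the class}

Let $\gamma_i$ and $Z_i$ denote the terms of the lower and upper central series of $G_p$.

\begin{lemma}\label{class} (a) If $a^r\neq 1=a^{r^2}=b^{s^2}$, then $\gamma_3\neq 1$, and $\gamma_4$ is the normal closure of
$\phi(r^2/2,0,r)$ and $\phi(0,s^2/2,s)$.

Suppose next that $m=n$ and $q=p^m>2$.

(b) If $a^{q^2}\neq 1=a^{q^3/2}=b^{q^3/2}$, then $f=5$ when $c^{q^2}=1$, and $f=6$ otherwise.

(c) If $p$ is odd and $a^{q^3},b^{q^3}$ are central and nontrivial, then $f=7$.
\end{lemma}

\begin{proof} The group $\gamma_3$ is the normal closure of $[a,c]=a^r$ and $[b,c^{-1}]=b^s$, so (a) follows from (\ref{com}) and Lemma \ref{est}(c).

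Let $m=n$ and $q>2$. If $a^x\in\gamma_i$, then $\gamma_{i+1}$ meets $c^x\langle a\rangle$ by (\ref{com}). Taking a commutator with $a$
puts $a^{\a^x-1}$, and hence $a^{qx}$, in $\gamma_{i+2}$. Thus
\begin{equation}\label{low}
a^{q^2}\in\gamma_5,\qquad a^{q^3}\in\gamma_7.
\end{equation}
In the other direction, (\ref{com}) and Lemma \ref{est}(b) provide the two rules
$$
a^{qx},b^{qx}\in Z_i\ \Rightarrow\ c^x\in Z_{i+1},\qquad c^x,a^{qx/2},b^{qx/2}\in Z_i\ \Rightarrow\ a^x,b^x\in Z_{i+1}.
$$
Suppose $a^{q^2},b^{q^2},c^{q^2/2}\in Z_i$. As $q/4\in\Z_p$, the rules give in turn $c^q,a^{q^2/2},b^{q^2/2}\in Z_{i+1}$, then
$a^q,b^q\in Z_{i+2}$, then $c\in Z_{i+3}$. So $f\leq i+4$.

In (b), $c^{q^2/2}$ is central, and for $x=y=q^2$ both commutators in (\ref{com}) equal $c^{q^2}$. We may therefore take $i=1$ if $c^{q^2}=1$,
and $i=2$ in any case. These bounds are attained, as $a^{q^2}\in\gamma_5$ and $c^{q^2}\in\gamma_6$ by (\ref{low}).
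In (c), the rules give $c^{q^2}\in Z_2$ and $a^{q^2},b^{q^2}\in Z_3$. Hence $f\leq 7$, with equality by (\ref{low}).
\end{proof}

\section{The case when $\ell=n$}\label{elln}

Let $\ell=n$. Then $2s\mid r$, since $m>n$ if $p=2$. Let $M$ be the lattice with basis
$$
w_1=rse_1,\qquad w_2=s^2e_2,\qquad w_3=(0,s^2/2,s).
$$
It contains $2se_3=2w_3-w_2$, and so also $re_3$ and $sde_3$. It contains $r^3e_1$ and $(s^3/2)e_2$ too. Every $\l=(x,y,z)\in M$ has
$x\in(rs)$, $y\in(s^2/2)$ and $z\in(s)$. Consequently $M$ contains $U\l$, $V\l$, $T\l$ and $S\l=-r'ze_1+(y/s)w_3$. Thus $M$ is stable.

\begin{theorem}\label{t1} If $\ell=n$ and $p^n>2$, then $\Lambda=M$ and line 5 of Theorem B holds.
\end{theorem}

\begin{proof} By (\ref{size}), $\xi\in(rs)$ and $ds/2-\eta\in(s^2)$. Hence $D\in-(d/s)w_3+\Z_pw_1+\Z_pw_2\subseteq M$. Since $p$ divides $r/2$ and $s/2$,
it follows from (\ref{size}) and (\ref{three}) that
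$$
SD\equiv\frac{r'd}{rs}\,w_1,\qquad TD\equiv\frac{s'd}{s^2}\,w_2\qquad\bmod pM.
$$
These two coefficients and $d/s$ are units. So $D,SD,TD$ span $M$ by Nakayama's lemma, and $M=\Lambda$ by Corollary \ref{crit}.
The index of $M$ is $p^{m+4n}$, and $e_1,e_2,e_3$ have orders $p^{m+n},p^{2n},p^{n+\ep}$ modulo $M$. Lemma \ref{class}(a) gives $f=3$.
\end{proof}

\section{The case when $m=n<\ell$}

Here $m=n<\ell$ and $q=p^m>2$, and we exclude the case when $p=3$ and $\a,\b\equiv 7\bmod 9$. Thus $pq\mid d$ and $q/4\in\Z_p$. Put $\w=q^3/4$, and
note that $u\w\equiv\w\bmod 2\w$ for every unit $u$.

In the series $\xi=\sum_{k\geq 2}\binom{-r}{k}r^{k-1}$, the $k$th term lies in $(r^k/k)$, which is contained in $(2\w)$ for $k\geq 4$.
The terms with $k=2,3$ give
\begin{equation}\label{xi}
\xi\equiv\frac{r^2}{2}\Big(1-\frac{2r}{3}\Big),\qquad \eta\equiv\frac{s^2}{2}\Big(1-\frac{2s}{3}\Big)\qquad\bmod 2\w.
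\end{equation}
The factors in parentheses are units outside the excluded case, so $\xi\sim\eta\sim q^2/2$. Hence $2\w e_1,2\w e_2\in\Lambda$.
Modulo these two vectors, $SD$ and $TD$ reduce to $E_1=(rd,\w,-\eta)$ and $E_2=(\w,sd,\xi)$, and
\begin{equation}\label{second}
SE_1\equiv TE_2\equiv\w e_3,\qquad TE_1\equiv rde_3,\qquad SE_2\equiv sde_3.
\end{equation}
So $\Lambda$ contains the rows of the matrix
$$
J=\begin{pmatrix} \xi&-\eta&-d\\ rd&\w&-\eta\\ \w&sd&\xi\\ 2\w&0&0\\ 0&2\w&0\\ 0&0&qd\end{pmatrix}.
$$

\begin{theorem}\label{t2} Under the hypotheses of this section, the rows of $J$ span $\Lambda$, and lines 6, 7 and 8 of Theorem B hold.
\end{theorem}

\begin{proof} Let $M$ be the span of the rows. Modulo $2\w e_1$ and $2\w e_2$, the vector $(q/2)E_1$ is a unit multiple of $\w e_3$. Hence
$\w e_3\in M$, and $M$ is a lattice. Modulo the same two vectors, $U$ and $V$ annihilate all the rows, while $S$ and $T$ send the last three rows into
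$\Z_p\w e_3$. In view of (\ref{second}), $M$ is stable, and $M=\Lambda$ by Corollary \ref{crit}.

Let $I$ be the ideal generated by the $3\times 3$ minors of $J$, and $I_i$ the ideal generated by the $2\times 2$ minors that avoid column $i$.
Then $|X:\Lambda|=|\Z_p:I|$ and $|X:\Lambda+\Z_pe_i|=|\Z_p:I_i|$. Thus $e=v(I)$, and $e_i$ has order $|I_i:I|$ modulo $\Lambda$.

All entries of $J$ other than $-d$ lie in $(q^2/2)$, and $d\w\in(pq^4/4)$. The minors defining $I_1$ therefore lie in $(q^4/4)$, with the possible exception of
$sd^2-\xi\eta$, and one of them is $\eta^2+d\w\sim q^4/4$. The situation for $I_2$ is the same. In the first two columns $\xi$ divides every entry, so $I_3$
is generated by the minors involving the first row, that is, by $\xi\w+\eta rd$, $\xi sd+\eta\w$ and $2\w\xi$. We obtain
\begin{equation}\label{minors}
I_1=I_2=(q^4/4,\ qd^2),\qquad I_3=(q^2/2)\,(qd+\w,\ 2\w).
\end{equation}

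The minors of size 3 that involve one of the last three rows generate $2\w I_1+2\w I_2+qdI_3=(q^7/8,\ q^4d^2/2)$. The remaining one equals
$$
\w(\xi^2+\eta^2+d\w)+\Delta,\qquad\text{where }\ \Delta=d\big(\xi\eta(r+s)-rsd^2\big).
$$
Its first summand lies in $(q^7/8)$, because $\xi^2+\eta^2\in(2\xi^2)$ and $2q\mid d$. Therefore
$$
I=(q^7/8,\ q^4d^2/2,\ \Delta).
$$
Observe that $r+s=2r-d\in(2q)$, so that $\xi\eta(r+s)\in(q^5/2)$.

Suppose $2\ell<3m-\ep$. Then $\Delta\sim q^2d^3$. As $\ell>m$, we also have $\ell<2m-2\ep$. Thus $d^2\mid q^3/2$ and $d\mid q^2/4$, so $I=(\Delta)$ and $e=2m+3\ell$.

Suppose $2\ell\geq 3m-\ep$, so that $q^4d^2/4\in(q^7/8)$. We have $\xi\eta\equiv r^2s^2/4\bmod q^5/12$ by (\ref{xi}), and
$d(r+s)q^5/12\in(q^7)$. Also $rs(r+s)/4\equiv r^3/2\bmod q^2d/4$. Hence
$$
\Delta\equiv rsd\big(rs(r+s)/4-d^2\big)\equiv rsd\big(r^3/2-d^2\big)\qquad\bmod q^7/8,
$$
and so
$$
e=\min\{7m-3\ep,\ 5m+\ell-\ep+v(2d^2/r^3-1)\}.
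$$
These are the values of $e$ in lines 6, 7 and 8. By (\ref{minors}),
$$
v(o(a))=v(o(b))=e-m-\min\{2\ell,\,3m-2\ep\},\qquad v(o(c))=e-2m+\ep-\min\{v(qd+\w),\,v(2\w)\}.
$$
The last minimum is $m+\ell$ if $\ell<2m-2\ep$, and $3m-2\ep+\tau$ otherwise. This yields the stated orders.
In all three lines $2m<v(o(a))\leq 3m-\ep$, so Lemma \ref{class}(b) applies, and $c^{q^2}\neq 1$ precisely in line 7 with $\sigma>0$.
\end{proof}

\section{The case when $p=3$ and $\a,\b\equiv 7\bmod 9$}

Write $\a=9j-2$ and $\b=9j'-2$. Then $[3]_\a\equiv 3-27j\bmod 81$ and $\a^3\equiv -8\bmod 27$, so for $k\in\Z_3$,
$$
[3k]_\a=[3]_\a[k]_{\a^3}\equiv(3-27j)\Big(k-9\binom k2\Big)\equiv 3k-27\Big(jk+\binom k2\Big)\qquad\bmod 81.
$$
Taking $k=(1-\a^z)/3\equiv z\bmod 3$, and arguing in the same way with $\b$, we get
\begin{equation}\label{p3}
\xi_z\equiv-27\Big(jz+\binom z2\Big),\qquad \eta_z\equiv-27\Big(j'z+\binom z2\Big)\qquad\bmod 81.
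\end{equation}
Thus the period $D_2-2D$ has first two coordinates $-27$ and $27$ modulo 81, and third coordinate $-d(r+s)\in(27)$. Applying $U$, $V$ and $S$ to it shows that
$\Lambda$ contains $N=\langle 81e_1,81e_2,27e_3\rangle$, and hence $(27,-27,0)$. If $\ell=2$, then $SD$ supplies $27e_1$, hence $27e_2$, and then $D$ supplies $9e_3$.

\begin{theorem}\label{t3} We have $\Lambda=\langle 27e_1,27e_2,9e_3\rangle$ if $\ell=2$, and $\Lambda=N+\Z_3(27,-27,0)$ if $\ell>2$.
Lines 3 and 4 of Theorem B hold.
\end{theorem}

\begin{proof} The first lattice is clearly stable, and so is the second, because $U,V,S,T$ map $27X$ into $N$. Each contains all $D_z$ in the relevant case,
by (\ref{p3}), since $d\mid\zeta_z$, and since $j\equiv j'\bmod 3$ when $\ell>2$. Theorem \ref{key} now gives $\Lambda$ and all the orders.
If $\ell=2$, then $f=5$ by Lemma \ref{class}(b). If $\ell>2$, then $a^{27}=b^{-27}\neq 1$ is central, and $f=7$ by Lemma \ref{class}(c).
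\end{proof}

\section{The case when $p=2$ and $n=1$}

By (\ref{size}), $\xi\sim r^2/2$ and $\eta\sim 2$. From $VD$ we get $4e_2\in\Lambda$, and from $S(4e_2)$ we get $4e_3\in\Lambda$.
If $m=1$, then $UD$ gives $4e_1\in\Lambda$. If $m>1$, then $S(4e_3)$ gives $4re_1\in\Lambda$. Accordingly, $\Lambda$ contains the lattice
$$
N=4X\quad(m=1),\qquad N=\langle 4re_1,4e_2,4e_3\rangle\quad(m>1),
$$
which is stable and contains $r^3e_1$, $(s^3/2)e_2$ and $sde_3$.

\begin{theorem}\label{t4} Let $p=2$ and $n=1$. Then line 1, 2 or 5 of Theorem B holds according as $m=1$, $m=2$ or $m>2$. If $m=1$, then $G_2\cong Q_{16}$.
\end{theorem}

\begin{proof} We reduce the vectors (\ref{three}) modulo $N$, and apply Corollary \ref{crit} to $M=N+\langle D,SD,TD\rangle$.

If $m=1$, they become $(2,2,0)$, $(0,2,2)$ and $(2,0,2)$. On $2X/4X$ the maps $U,V$ vanish, while $S$ and $T$ send $(x,y,z)$ to $(0,y,y)$ and $(x,0,x)$.
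So $M$ is stable and $\Lambda=M$. Thus $|G_2|=16$, the elements $a,b,c$ have order 4, and $f=3$ by Lemma \ref{class}(a). A group of order 16 and class 3 is
dihedral, semidihedral or generalized quaternion, and only the last is generated by elements of order 4.

If $m=2$, they become $(8,2,2)$, $(8,2,2)$ and $0$. As $UD,VD\in N$, the lattice $M=N+\Z_2D$ is stable, and $\Lambda=M$. Thus $|G_2|=2^7$, and $a,b,c$ have
orders $16,4,4$. Both elements in Lemma \ref{class}(a) equal $a^8$, which is central by (\ref{com}). Hence $f=4$.

If $m>2$, they become $(0,2,2)$, $(2r,2,2)$ and $0$. Then $M$ is the stable lattice defined at the start of Section \ref{elln}. So $\Lambda=M$, and the
invariants are read off as in Theorem \ref{t1}.
\end{proof}

Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t4} cover all parameters with $m\geq n>0$, so Theorem B is proved.

\begin{thebibliography}{vdW}

\bibitem[B]{B} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

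\bibitem[H]{H} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem[M]{M} I. D. Macdonald, \emph{On a class of finitely presented groups}, Canad. J. Math. 14 (1962), 602--613.

\bibitem[Me]{Me} J. Mennicke, \emph{Einige endliche Gruppen mit drei Erzeugenden und drei Relationen}, Arch. Math. 10 (1959), 409--418.

\bibitem[MS]{MS} A. Montoya Ocampo and F. Szechtman, \emph{Structure of the Macdonald groups in one parameter}, arXiv:2302.07079.

\bibitem[PS]{PS} A. Previtali and F. Szechtman, \emph{A study of the Wamsley group and its Sylow subgroups}, arXiv:2401.06585.

\bibitem[S]{S} F. Szechtman, \emph{Sylow subgroups of the Macdonald group on 2 parameters}, arXiv:2405.10356.

\bibitem[vdW]{vdW} B. L. van der Waerden, \emph{Free products of groups}, Amer. J. Math. 70 (1948), 527--528.

\bibitem[W]{W} J. W. Wamsley, \emph{A class of three-generator, three-relation, finite groups}, Canad. J. Math. 22 (1970), 36--40.

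\end{thebibliography}

\end{document}
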